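# Inference in Nonlinear Models for Panel Data under Unrestricted Cross-Sectional Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed-effect estimators computed from $n$ units and $m$ periods are biased, and existing corrections treat the bias as a constant. When units are dependent it can be random. We show that the moving block bootstrap can then fail, even in the linear model, and that no method estimates the sampling distribution uniformly. We give a procedure for smooth nonlinear dynamic models that leaves both feedback and cross-sectional dependence unspecified: cut the panel into consecutive sub-panels, jackknife each, and form the usual $t$-statistic. Under a Lyapunov condition on the influence function, this statistic is uniformly asymptotically normal for $n$ up to $m^{2-\epsilon}$. The exponent 2 cannot be raised. At every serially independent distribution with bounded moment functions, the implied interval is the shortest possible up to a subpolynomial factor. When rare common shocks are excluded, a signed average over block resamples extends validity to any polynomial $n$.

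## 1 Introduction

Fixed effects are the standard control for heterogeneity in a panel of $n$ units followed over $m$ periods. Estimating them leaves a bias of order $1/m$ in the common parameters (Neyman and Scott 1948; Nickell 1981), which invalidates conventional inference unless $n/m$ is small. Analytical and jackknife corrections exist for nonlinear dynamic models (Hahn and Kuersteiner 2011; Dhaene and Jochmans 2015).

Higgins and Jochmans (2025) take another route. For the linear model with feedback of unknown form, they prove that the moving block bootstrap of Künsch (1989) reproduces the bias when $n/m$ converges. They conjecture that this carries over to nonlinear models. They also argue, with support from simulations, that it survives dependence between units.

All of these theorems assume independent units, and the assumption matters. The bias is an average, over units, of products of estimation errors. Independence is what turns this average into a constant. Regions, firms and households share shocks, however, and the researcher rarely knows how. Gonçalves (2011) allows for such dependence, but in the linear model and under rates that make the bias negligible. We know of no method for nonlinear models that handles the bias together with dependence of unknown strength, and of no result on the precision such a method could reach.

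This paper provides both. We first show that the obvious candidate does not work. In a linear model with feedback and a common shock, a reverse-percentile bootstrap interval of any nominal level can have coverage below two thirds.

We then show that a $t$-statistic built from half-panel jackknife estimates on consecutive sub-panels is uniformly asymptotically normal. No factor structure, clustering, distance or sparsity is assumed, and $n$ may be almost as large as $m^2$.

Finally, we establish optimality. Two numbers, $\sigma$ and $\nu$, summarize the dependence. With serially independent data, the best attainable length of an interval is $\sigma/\sqrt m+\nu/m$, up to a subpolynomial factor, distribution by distribution. Our interval attains it without knowledge of either number. Beyond $n\approx m^2$ no interval can do so, unless the dependence is restricted further.

Several ingredients have precedents.

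- Inference from the dispersion of subsample estimates goes back to Fama and MacBeth (1973) and Ibragimov and Müller (2010). Higgins (2026) combines it with the jackknife, assuming a nonrandom bias and a normal leading term. Neither assumption holds in general here.
- Giving up some terms of a degenerate statistic to restore normality is the idea behind Sturma, Drton and Leung (2024) and Leung and Sturma (2024). The latter also use hypercontractivity.
- The closest work in spirit is Hounyo, Lin, Song and Wang (2026), who apply that idea to the two-way clustering problem of Menzel (2021). They have a fixed number of parameters and an exchangeable array.
- Bei and Navjeevan (2026) study degeneracy for functions of a finite-dimensional parameter.
- Bonhomme, Jochmans, Newey and Weidner (2026) remove bias to any order by means of independent copies of the data. Our last theorem uses the same principle.

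Section 2 sets up the model and Section 3 examines the bootstrap. Section 4 presents the procedure and the main theorem. Section 5 gives the lower bounds and the extension to wider panels, and Section 6 concludes. An appendix collects the proofs.

## 2 Nonlinear models with fixed effects

We observe random vectors $w_{it}$ and write $W_t:=(w_{1t},\dots,w_{nt})$ for a cross-section. The parameter is $\gamma=(\theta,\alpha_1,\dots,\alpha_n)$, where $\theta$ and the $\alpha_i$ range over fixed compact convex sets. Its true value $\gamma_0$ is the zero of
$$
\Psi(\gamma):=\Big(\frac1n\sum_{i=1}^n\mathbb E\,u(w_{it};\theta,\alpha_i),\ \mathbb E\,v(w_{1t};\theta,\alpha_1),\ \dots,\ \mathbb E\,v(w_{nt};\theta,\alpha_n)\Big),
$$
where $u$ has the dimension of $\theta$ and $v$ that of $\alpha_i$. The target $\beta$ is the first entry of $\theta_0$.

The framework covers likelihood models such as logit and probit, whether or not they are correctly specified. Average effects are included by adding an equation to $u$. The linear model has $v=y-\alpha-\beta x$ and $u=xv$. Lagged outcomes may appear in $w_{it}$, and the response of regressors to past outcomes is not modeled.

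For a vector with blocks $g_0,\dots,g_n$, let $|g|_\infty:=\max_i|g_i|$. The fixed-effect estimator on a set of periods minimizes this norm of the sample counterpart of $\Psi$. We write $\hat\beta$ for the full-sample estimator of $\beta$.

Fix constants $K$, $K_p$ and $\epsilon\in(0,\frac12]$, and an integer $k$, which equals 2 except in Section 5.2. Both $n$ and the distribution of the data may vary with $m$. Limits are taken as $m\to\infty$ along arbitrary sequences that satisfy the assumptions with the same constants, so they hold uniformly.

**Assumption 1.** The function $\psi:=(u,v)$ is $k+2$ times continuously differentiable in $(\theta,\alpha)$. It and these derivatives are bounded by $F(w)$, where $\mathbb E F(w_{it})^p\le K_p$ for all $i$ and $p$.

Evaluating derivatives at the truth, put
$$
U_i:=\mathbb E\,\partial_\alpha u_{it},\qquad V_i:=\mathbb E\,\partial_\alpha v_{it},\qquad H:=\frac1n\sum_{i}\big(\mathbb E\,\partial_\theta u_{it}-U_iV_i^{-1}\mathbb E\,\partial_\theta v_{it}\big).
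$$

**Assumption 2.** The true parameters lie at distance at least $1/K$ from the boundary. The inverses of $H$ and the $V_i$ have norm at most $K$. For all $\gamma$, $|\Psi(\gamma)|_\infty\ge|\gamma-\gamma_0|_\infty/K$.

**Assumption 3.** The process $\{W_t\}$ is stationary and absolutely regular, with coefficients $\mathfrak b(h)\le m^Ke^{-h/K}$. Also, $n\le m^K$.

Assumption 3 concerns distant periods only. It allows any joint distribution within a cross-section, as well as feedback from one unit to another. It holds if $W_t$ is a function of the current values of polynomially many independent, uniformly geometrically mixing processes, common or idiosyncratic.

Let $Z_{it}$ collect the partial derivatives of $\psi$ of orders $0,\dots,k-1$ at the truth, centered at their means. Stack them as $Z_t$, with time average $\bar Z$. Lemmas A.2 and A.3 give, for every $\delta>0$,
$$
\hat\beta-\beta=M_1(\bar Z)+\tfrac12M_2(\bar Z,\bar Z)+O_P(m^{-3/2+\delta}),
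$$
where $M_1$ is linear and $M_2$ is symmetric and bilinear. The influence function $S_t:=M_1(Z_t)$ is the first entry of
$$
-H^{-1}\frac1n\sum_i(u_{it}-U_iV_i^{-1}v_{it}).
$$

In the linear model with a scalar regressor and errors $\varepsilon_{it}$, let $z_{it}:=x_{it}-\mathbb Ex_{it}$ and $d:=n^{-1}\sum_i\mathbb Ez_{it}^2$. Then, with bars for time averages,
$$
S_t=\frac1{nd}\sum_iz_{it}\varepsilon_{it},\qquad 
\tfrac12M_2(\bar Z,\bar Z)=-\frac1{nd}\sum_i\bar z_i\bar\varepsilon_i-\Big(\frac1{nmd}\sum_{i,t}z_{it}^2-1\Big)\bar S. \tag{2.1}
$$

The mean of the quadratic term is the incidental-parameter bias. Its fluctuation matters too. Let $N$ and $N'$ be independent centered normal vectors whose covariance is the long-run covariance of $Z_t$, and define
$$
\sigma^2:=\sum_h\mathbb E(S_tS_{t+h}),\qquad \nu^2:=\mathbb E\,M_2(N,N')^2,\qquad s^2:=\sigma^2+\nu^2/m .
$$
Thus $\sigma/\sqrt m$ and $\nu/m$ measure the noise in the linear and the quadratic term.

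**Assumption 4.** $\mathbb E|S_t|^3\le K\,m^{1/2-\epsilon}s^3$.

**Assumption 5.** $s\ge m^{-1+\epsilon}/K$.

Assumption 4 involves a single scalar series. It holds whenever the Lyapunov ratio $\mathbb E|S_t|^3/(\sigma^3\sqrt m)$ is $O(m^{-\epsilon})$. This is close to what the linear term needs in order to be asymptotically normal on its own.

Assumption 5 is the rate condition. Idiosyncratic noise ordinarily ensures $\sigma^2\gtrsim 1/n$, in which case $n=O(m^{2-2\epsilon})$ suffices.

## 3 Moving block bootstrap

Our counterexamples are linear. Let
$$
x_{it}=\phi_t+e_{it},\qquad y_{it}=\chi_t+\tilde e_{it},\qquad \phi_t\chi_t=0. \tag{3.1}
$$
The common shocks $\phi_t$ and $\chi_t$ take values in $\{-1,0,1\}$. The $e_{it}$ and $\tilde e_{it}$ are independent random signs, independent of the common shocks. The slope is $\beta=-\mathbb E\phi_t\,\mathbb E\chi_t/d$, with $d=1+\operatorname{var}\phi_t$. This is the model of Higgins and Jochmans (2025), except that the units are dependent.

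For $j\in\{0,1\}$, let $P_j$ be the design
$$
\chi_t=\xi_t\,1\{\xi_{t-1}=0\},\qquad \phi_t=\chi_{t-1},
$$
where the $\xi_t$ are i.i.d., equal to $0$ with probability $\frac12$ and to $\pm1$ with probabilities $\frac14\pm j/(2\sqrt m)$. A common shock to the outcome feeds into next period's regressor, and it never strikes twice in a row.

The bootstrap concatenates $m/q$ blocks of $q$ consecutive cross-sections, drawn uniformly with replacement. If $Q_a$ is the $a$-quantile of the resampled within-group estimator $\hat\beta^*$, the reverse-percentile interval of level $1-\tau$ is $[2\hat\beta-Q_{1-\tau/2},\,2\hat\beta-Q_{\tau/2}]$.

**Theorem 1.** *Let $n/m\to c\in(0,\infty)$. Both designs satisfy Assumptions 1–5, and under $P_j$*
$$
5m(\hat\beta-\beta)\overset{L}{\to}j-(N_1+j)^2+\sqrt{24/c}\;N_2
$$
*for independent standard normal $N_1,N_2$. Moreover:*

*(i) No estimator of the distribution function of $m(\hat\beta-\beta)$ is consistent under both $P_0$ and $P_1$.*

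*(ii) For each $\tau\in(0,1)$ there is a $c_0$ such that, if $c\ge c_0$, $q\to\infty$ and $q=o(m)$, the coverage of the reverse-percentile interval under $P_1$ has limit superior below $2/3$.*

In these designs $\sigma^2$ is of order $1/n$, just as under independence. Strong dependence enters only through the bias, which has become a chi-squared variable. The theorems of Higgins and Jochmans assume independence and are unaffected, but the robustness they suggest does not hold in general. Part (i) parallels Proposition 4.1 of Menzel (2021). It shows that changing the resampling scheme will not restore consistency, so we change the estimator.

## 4 Sub-panel jackknife

Cut the panel into $G$ consecutive sub-panels of $2\lfloor m/(2G)\rfloor$ periods, dropping any remainder. Let $\hat\beta_g$ be the fixed-effect estimator on sub-panel $g$, and let $\hat\beta_{g,1}$ and $\hat\beta_{g,2}$ be the estimators on its two halves. Define
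$$
\tilde\beta_g:=2\hat\beta_g-\frac{\hat\beta_{g,1}+\hat\beta_{g,2}}2,\qquad
\tilde\beta:=\frac1G\sum_{g=1}^G\tilde\beta_g,\qquad
\mathrm{se}^2:=\frac1{G(G-1)}\sum_{g=1}^G(\tilde\beta_g-\tilde\beta)^2 .
$$
Each $\tilde\beta_g$ is the half-panel jackknife of Dhaene and Jochmans (2015). We can now state the central theorem.

**Theorem 2.** *Let Assumptions 1–5 hold, and let $G\to\infty$ with $G=m^{o(1)}$. Then*
$$
\frac{\tilde\beta-\beta}{\mathrm{se}}\overset{L}{\to}N(0,1),\qquad 
\frac{\mathrm{se}^2}{\sigma^2/m+G\nu^2/m^2}\overset{P}{\to}1 .
$$
*If also $G\nu^2=o(m\sigma^2)$, then $\tilde\beta-\beta=\bar S+o_P(\sigma/\sqrt m)$.*

To see why, let $\bar Z^1$ and $\bar Z^2$ be the averages over the two halves of a sub-panel. The jackknife cancels the terms $M_2(\bar Z^b,\bar Z^b)$ exactly, not just in expectation. What remains is
$$
\tilde\beta_g-\beta\approx\tfrac12M_1(\bar Z^1)+\tfrac12M_1(\bar Z^2)+\tfrac12M_2(\bar Z^1,\bar Z^2).
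$$
This need not be normal, but it is centered and nearly independent across $g$. A central limit theorem over $g$ then requires that its third moment be comparable to the cube of its standard deviation.

The main step of the proof is that this needs no assumption on the quadratic term. Averaging over time bounds the third moment of every cross-sectional average by its second moment, up to an error of order $m^{-1+\delta}$. The bound passes to bilinear forms, with an error of order $m^{-3/2+\delta}$. Assumption 5 makes that error negligible.

The theorem has three consequences. First, the interval $\tilde\beta\pm z_{1-\tau/2}\,\mathrm{se}$ has asymptotic coverage exactly $1-\tau$, uniformly. It requires no formula for the bias or variance and no pretest of the dependence. The only choice is $G$.

Second, nothing is lost to first order in the familiar cases. Consider the averages
$$
Y_t=\frac1n\sum_ia_i'Z_{it},\qquad \max_i|a_i|\le1, \tag{4.1}
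$$
and let $\lambda$ be the supremum of their long-run standard deviations. The appendix shows that $\nu\le m^{o(1)}\lambda$ and $\lambda\le m^{o(1)}$. The last part of Theorem 2 therefore applies whenever $\lambda\le m^{1/2-\epsilon}\sigma$. This includes weak dependence ($\lambda\asymp\sigma\asymp n^{-1/2}$), strong dependence ($\sigma\asymp1$), and every intermediate case with $\lambda\asymp\sigma$.

Third, time effects in the linear model need no separate theory. Subtracting cross-sectional means gives another dependent array, to which the theorem can be applied. The target remains the slope as long as $\sum_{i,j}\mathbb E(z_{it}\varepsilon_{jt})=0$.

## 5 Optimality

### 5.1 Lower bounds

The interval of Theorem 2 has length $O_P(\sqrt G\,s/\sqrt m)$, and $G$ may diverge arbitrarily slowly. The next result shows that $s/\sqrt m$ is the right benchmark at each distribution separately, and not only in the worst case.

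**Theorem 3.** *Let $P$ be any sequence of distributions under which the $W_t$ are i.i.d., $F\le K$, and Assumptions 1–5 hold. There is a $K'$, depending only on the constants in these assumptions, with the following property. Suppose an interval has asymptotic coverage at least $1-\tau$, uniformly over the distributions that satisfy the same conditions with $K'$ in place of $K$. Then, for every $\delta>0$,*
$$
\liminf_{m\to\infty}P\big(\text{length}\ge m^{-\delta}s/\sqrt m\big)\ge1-2\tau .
$$

The limit on the width of the panel is also intrinsic.

**Theorem 4.** *There are two designs $P_0'$ and $P_1'$ of the form (3.1), i.i.d. over time, with these properties for any $n\le m^K$.*

*(i) Both satisfy Assumptions 1–3, $\sigma^2\ge1/(4n)$ and $\mathbb E|S_t|^3=O(m^{1/2-\epsilon}\sigma^3)$.*

*(ii) Under $P_0'$, $\sigma$ and $\nu$ are $O(n^{-1/2})$.*

*(iii) Every interval with asymptotic coverage at least $1-\tau$ under both designs satisfies*
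$$
\liminf_{m\to\infty}P_0'\big(\text{length}\ge\tfrac13m^{-3/2-2\epsilon}\big)\ge1-2\tau .
$$

When $n=O(m^{2-2\epsilon})$, our interval is valid under both designs and has length of order $(nm)^{-1/2}$ under $P_0'$. When $n/m^{2+4\epsilon}\to\infty$, no interval with $\tau<\frac12$ does this. As $\epsilon$ is arbitrary, the exponent 2 is sharp under the Lyapunov condition.

The obstacle is a common shock too rare to appear in the sample, in the spirit of Bahadur and Savage (1956). It is harmless in the linear term, but it interacts with the estimation error in the fixed effects.

### 5.2 Wider panels

We can go further by imposing the Lyapunov condition on all averages.

**Assumption 6.** Every $Y_t$ in (4.1), with long-run variance $\omega^2$, satisfies $\mathbb E|Y_t|^3\le Km^{1/2-\epsilon}(\omega+\sigma)^3$.

This holds when $\sigma$ is bounded away from zero, and when units are independent and $\sigma^2\gtrsim1/n$. In the latter case one may add to $Z_{it}$ a fixed number of independent factors, with bounded third moments, uniformly nonsingular long-run covariance, and bounded loadings of any strength.

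Let $q_0:=\lceil\log^2m\rceil$. Cut the panel into $G$ sub-panels of $k$ blocks of length $\lfloor m/(kG)\rfloor$, and discard the last $q_0$ periods of each block. For a vector $j$ of $k$ nonnegative integers with sum $k$, let $\hat\beta_g(j)$ be the estimator on the resample that contains block $b$ of sub-panel $g$ exactly $j_b$ times. If $j$ has $r$ nonzero entries, put
$$
c_j:=\frac{(-1)^{k-r}\,k^r\,(k-r)!}{k!\,\prod_{b:\,j_b>0}j_b},\qquad \tilde\beta_g:=\sum_jc_j\,\hat\beta_g(j).
$$
Define $\tilde\beta$ and $\mathrm{se}$ as before. These are the resamples of a non-overlapping block bootstrap, weighted with signs. For $k=2$ the weights are $2,-\frac12,-\frac12$, as in Section 4.

**Theorem 5.** *Fix $k\ge2$. Let Assumptions 1–3 and 6 hold, let $\sigma^2\ge m^{-k+\epsilon}/K$, and let $G\to\infty$ with $G=m^{o(1)}$. Then $(\tilde\beta-\beta)/\mathrm{se}\overset{L}{\to}N(0,1)$. If $\lambda\le m^{1/2-\epsilon}\sigma$, then also $m\,\mathrm{se}^2/\sigma^2\overset{P}{\to}1$.*

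With $\sigma^2\gtrsim1/n$, this permits $n=O(m^{k-\epsilon})$.

## 6 Concluding remarks

Dependence between units can make the incidental-parameter bias random, and the bootstrap cannot then reproduce it uniformly. Exact and nearly optimal inference is still possible in nonlinear dynamic models, with no model for the dependence, in panels up to about $m^2$ units wide.

Some questions remain open. Theorem 3 is proved only for serially independent data. The exponent 2 is sharp under Assumption 4. If all standardized moments of $S_t$ are bounded, our arguments only place the limit between $m^2$ and $m^3$ (see the proof of Theorem 4). We do not cover nonsmooth moment functions, or time effects in nonlinear models. Our results are asymptotic, and we have not studied the finite-sample choice of $G$.

## Appendix

Throughout, $C$ is a constant that may change between lines, and $\|\cdot\|_p$ is the $L^p$ norm. We write $X\prec a$ if $\|X\|_p\le C_{p,\delta}m^\delta a$ for all $p$ and $\delta>0$. The maximum of polynomially many variables that are uniformly $\prec a$ is again $\prec a$, because $\|\max_{j\le L}|X_j|\|_p\le L^{1/p}\max_j\|X_j\|_p$. With $q_0=\lceil\log^2m\rceil$, we have $\mathfrak b(q_0)=O(m^{-B})$ for every $B$.

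We use three standard results.

- *Davydov's inequality* (Hall and Heyde 1980, Corollary A.2). For a function $Y_t$ of $W_t$, $|\operatorname{cov}(Y_t,Y_{t+h})|\le8\,\mathfrak b(h)^{1/2}\|Y_t\|_4^2$.
- *Coupling* (Berbee 1979). Any $R$ stretches of data separated by $q_0$ periods coincide with independent copies outside an event of probability at most $R\,\mathfrak b(q_0)$.
- *Rosenthal's (1970) inequality.* For centered i.i.d. $X_j$ and $p\ge2$, $\|\sum_{j\le R}X_j\|_p\le C_p(R^{1/2}\|X_1\|_2+R^{1/p}\|X_1\|_p)$.

### Proof of Theorem 1

**The assumptions.** Consider any design of the form (3.1), with parameter sets $[-2,2]$. Write $\mu_\phi,\mu_\chi$ for the means of the shocks, both of which tend to zero in our designs, and $\phi_t^c,\chi_t^c$ for the centered shocks. Assumption 1 is immediate. For Assumption 2, $V_i=-1$ and $H=-d$. Also, at a trial slope $\beta'$, the first component of $\Psi$ minus $\mu_\phi$ times the average of the others equals $d(\beta-\beta')$.

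Because $\phi_t\chi_t=0$, we have $dS_t=C_t+I_t$, where
$$
C_t=-\mu_\chi\phi^c_t-\mu_\phi\chi^c_t+O(|\mu_\phi\mu_\chi|),\qquad
I_t=\frac1n\sum_i\big(\phi^c_t\tilde e_{it}+(\chi^c_t-2\beta\phi^c_t)e_{it}+e_{it}\tilde e_{it}\big), \tag{A.1}
$$
and $C_t$ depends only on the common shocks. Given those shocks, the $I_t$ are centered and independent. Further, $\operatorname{var}I_t\ge1/n$ and $\|I_t\|_p=O(n^{-1/2})$. Hence $\sigma^2\ge1/(4n)$.

Under $P_j$ the data are 2-dependent and $C_t=O(m^{-1/2})$. Assumptions 3–5 follow.

**The limit distribution.** Give the periods nonnegative weights $\pi_t$ that sum to one, and let bars denote weighted means. The within-group estimator is $(-\bar\phi\bar\chi+R)/D$. Here $D$ is the average within-unit variance of $x$, and
$$
R=\frac1n\sum_i\Big(\sum_t\pi_t\big[(\phi_t-\bar\phi)\tilde e_{it}+(\chi_t-\bar\chi)e_{it}+e_{it}\tilde e_{it}\big]-\bar e_i\,\bar{\tilde e}_i\Big).
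$$
Condition on the weights and the common shocks. Then $R$ is an average of centered i.i.d. terms, with $\mathbb ER^2\le Cn^{-1}\sum_t\pi_t^2$. Also, $D$ is an average of bounded i.i.d. terms with mean at least $1-\sum_t\pi_t^2$.

Take equal weights. Then $D\to5/4$ in probability, and $\sqrt{nm}\,R$ is conditionally asymptotically $N(0,3/2)$ by Lyapunov's theorem. The sequence $\chi_t$ is 1-dependent, with mean $j/(2\sqrt m)$ and long-run variance tending to $1/4$. So $2\sqrt m\,\bar\chi\to N_1+j$ in law, while $\bar\phi-\bar\chi=O(1/m)$. Since $5m\beta\to-j$, the stated limit follows.

**Part (i).** The laws of the $\xi_t$ under the two designs are mutually contiguous, and hence so are the laws of the data. An estimator that converges to the first limit under $P_0$ does so under $P_1$ too. The two limits differ, as their variances are $2+4j+24/c$.

**Part (ii).** The number of times a period is resampled is binomial with mean at most 2. So $\mathbb E\sum_t\pi_t^2\le6/m$. Under the joint law of data and resample, it follows that $\mathbb E(mR^*)^2\le Cm/n$, and that $D^*\ge\frac12$ with probability tending to one.

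Within each block the differences $\chi_t-\phi_t$ telescope. Thus $m(\bar\chi^*-\bar\phi^*)$ is a sum of $m/q$ conditionally i.i.d. terms, each bounded by 2 and with mean $O(q/m)$. Hence $m(\bar\chi^*-\bar\phi^*)^2=O_P(1/q)$.

Since $-\bar\phi^*\bar\chi^*\le(\bar\chi^*-\bar\phi^*)^2/4$, the joint probability that $m\hat\beta^*>\delta$ is at most $C/(c\delta^2)+o(1)$. By Markov's inequality,
$$
P_1(mQ_{1-\tau/2}>\delta)\le C/(\tau c\delta^2)+o(1).
$$
Outside this event, the interval lies above $\beta$ whenever $2m\hat\beta-\delta>m\beta$. The probability of that inequality tends to
$$
\mathbb P\big(2(N_1+1)^2-2\sqrt{24/c}\,N_2<1-5\delta\big).
$$
For small $\delta$ and large $c$ this is close to $\mathbb P(|N_1+1|<2^{-1/2})>0.34$. Choose $\delta$ first and then $c_0$. ∎

### Proof of Theorem 2

We prove four lemmas for general $k$. The first is a moment inequality whose leading term is the exact long-run variance, however small that may be.

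**Lemma A.1.** *Let $Y_t$ be a centered function of $W_t$ with $\|Y_t\|_p\le C_p$ for all $p$. Let $\omega^2$ be its long-run variance and $\Sigma_L:=\sum_{t=1}^LY_t$. For $L\le m$, $p\ge2$ and $\delta,B>0$:*

*(a) $|\mathbb E\Sigma_L^2-L\omega^2|\le C(q_0^2\|Y_t\|_2^2+m^{-B})$, and $\omega^2\le Cq_0$.*

*(b) $\|\Sigma_L\|_p\le C(\omega\sqrt L+m^\delta L^{1/p}\|Y_t\|_p+m^{-B})$.*

*Proof.* The difference in (a) is $-\sum_h\min(|h|,L)\,\mathbb E(Y_0Y_h)$. Use the Cauchy–Schwarz inequality for $|h|\le q_0$ and Davydov's inequality for the remaining lags. The same split bounds $\omega^2$.

For (b), let $R:=\lceil m^{\delta/2}\rceil$. If $L\le R(q_0+1)$, the triangle inequality gives $\|\Sigma_L\|_p\le CRq_0\|Y_t\|_p$.

Otherwise, take $R$ stretches of length $L':=\lfloor L/R\rfloor-q_0$, separated by $q_0$ periods. At most $R(q_0+1)$ periods are left over. By Hölder's inequality, coupling the stretches to independent copies changes the norm by at most $2m\|Y_t\|_{2p}(R\,\mathfrak b(q_0))^{1/(2p)}$. Rosenthal's inequality and (a) then give, for any $B$,
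$$
\|\Sigma_L\|_p\le C\big(\omega\sqrt L+Rq_0\|Y_t\|_p+m^{-B}+R^{1/p}\|\Sigma_{L'}\|_p\big).
$$
Put $f(L):=L^{-1/p}\|\Sigma_L\|_p$. Since $RL'\le L$,
$$
f(L)\le C\big(\omega L^{1/2-1/p}+Rq_0\|Y_t\|_p+m^{-B}\big)+Cf(L').
$$
The recursion ends within $\lceil2/\delta\rceil$ steps, and $Rq_0\le Cm^\delta$. ∎

A *perturbation* is a collection $D=(D_1,\dots,D_n)$ of functions of $(\theta,\alpha)$ with the same dimension as $\psi$. Its *size* is the largest absolute value of any derivative of any $D_i$ of order $0,\dots,k+1$. It defines a system $\Delta(\gamma)$ in the way that the functions $\mathbb E\psi(w_{it};\cdot)$ define $\Psi$. Its *jet* $z=(z_1,\dots,z_n)$ collects the derivatives of order $0,\dots,k-1$ at the truth.

**Lemma A.2.** *Average $\psi(w_{it};\cdot)-\mathbb E\psi(w_{it};\cdot)$ over $L\le m$ consecutive periods. The resulting perturbation has size $\prec L^{-1/2}$.*

*Proof.* By Lemma A.1, each derivative is $\prec L^{-1/2}$ at each point and for each $i$. So is the maximum over $i$ and over a grid of mesh $1/m$. By the envelope on the derivatives of order $k+2$, the error off the grid is $\prec1/m$. ∎

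Let $|g|_1:=|g_0|+n^{-1}\sum_{i\ge1}|g_i|$. We use the norms $|\cdot|_1$ and $|\cdot|_\infty$ for jets as well, omitting the block $g_0$.

**Lemma A.3.** *Take $r\le k+1$ perturbations, with systems $\Delta_b$, sizes $\eta_b$ and jets $z^b$. There is a constant $\eta_0>0$ such that the following holds.*

*(a) If $\sum_b|x_b|\eta_b\le\eta_0$, then $\Psi+\sum_bx_b\Delta_b$ has a unique zero $\gamma(x)$. Its partial derivatives satisfy $|\partial^j\gamma(x)|_\infty\le C\prod_b\eta_b^{j_b}$ for $1\le|j|\le k+1$.*

*(b) Let $\beta(x)$ be the first entry of $\gamma(x)$. For $r\le k$, $\partial_1\cdots\partial_r\beta(0)=M_r(z^1,\dots,z^r)$, where $M_r$ is symmetric and $r$-linear, and*
$$
|M_r(z^1,\dots,z^r)|\le C|z^1|_1\prod_{b\ge2}|z^b|_\infty .
$$

*Proof.* Let $J$ be the Jacobian of $\Psi$ at $\gamma_0$. The solution of $Jg=y$ is
$$
g_0=H^{-1}\Big(y_0-\frac1n\sum_iU_iV_i^{-1}y_i\Big),\qquad g_i=V_i^{-1}\big(y_i-(\mathbb E\,\partial_\theta v_{it})g_0\big).
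$$
So $J^{-1}$ is bounded in both norms, uniformly in $n$. In the norm $|\cdot|_\infty$, the derivatives of $\Psi$ are bounded by $C$ and those of $\Delta_b$ by $C\eta_b$.

For small $\eta_0$, the map $\gamma\mapsto\gamma-J^{-1}(\Psi+\sum_bx_b\Delta_b)(\gamma)$ is therefore a contraction of a fixed small ball around $\gamma_0$. On that ball the perturbed Jacobian has a bounded inverse. By Assumption 2, every zero lies in the ball. Implicit differentiation and induction on $|j|$ give (a), each differentiation in $x_b$ contributing a factor $\eta_b$.

For a nonempty set $A$ of indices, let $\gamma_A:=\partial_A\gamma(0)$ be the derivative taken once in each $x_b$ with $b\in A$. The chain rule gives
$$
J\gamma_A=-\sum_{\mathcal P\vdash A,\ |\mathcal P|\ge2}\nabla^{|\mathcal P|}\Psi(\gamma_0)[\gamma_E:E\in\mathcal P]-\sum_{b\in A}\ \sum_{\mathcal P\vdash A\setminus\{b\}}\nabla^{|\mathcal P|}\Delta_b(\gamma_0)[\gamma_E:E\in\mathcal P].
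$$
The sums run over set partitions, and the empty partition contributes $\Delta_b(\gamma_0)$. By induction, $\gamma_A$ is symmetric and multilinear in the jets $z^b$, $b\in A$, and $|\gamma_A|_\infty\le C\prod_{b\in A}|z^b|_\infty$.

Block $i\ge1$ of each term on the right is bounded by $C\prod_E(|\gamma_{E,0}|+|\gamma_{E,i}|)$, with an extra factor $|z_i^b|$ in the second sum. Block 0 is bounded by the average of these bounds over $i$. When $1\in A$, average the one factor that involves $z^1$ and bound the others by their maxima. A second induction gives $|\gamma_A|_1\le C|z^1|_1\prod_{b\in A\setminus\{1\}}|z^b|_\infty$. ∎

By (b), when the other arguments are held fixed,
$$
M_r=\frac1n\sum_ia_i'z_i^1\qquad\text{with}\qquad\max_i|a_i|\le C\prod_{b\ge2}|z^b|_\infty. \tag{A.2}
$$
Lemma A.1(a) gives $\lambda\prec1$ and $|N'|_\infty\prec1$. Conditioning on $N'$ in (A.2) then gives $\nu\prec\lambda$, as claimed in Section 4.

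The next lemma adapts the tensorization argument of Bonami (1970) to allow for an additive error.

**Lemma A.4.** *Let $z^1,\dots,z^r$ be i.i.d. random jets, and let $\kappa\ge1$. Suppose that $\|X\|_3\le\kappa\|X\|_2+\varrho$ for every $X=n^{-1}\sum_ia_i'z^1_i$ with $\max_i|a_i|\le1$. Then $M:=M_r(z^1,\dots,z^r)$ satisfies*
$$
\|M\|_3\le\kappa^r\|M\|_2+C\kappa^r\varrho\,\big\||z^1|_\infty\big\|_3^{r-1}.
$$

*Proof.* Let $A_j$ be the mixed norm of $M$ that first takes $L^2$ over $z^1,\dots,z^j$ and then $L^3$ over the rest. Thus $A_0=\|M\|_3$ and $A_r=\|M\|_2$.

By Minkowski's integral inequality, $A_{j-1}$ can only increase if the $L^3$ norm over $z^j$ is taken first. Bound that innermost norm by the hypothesis and (A.2). This gives $A_{j-1}\le\kappa A_j+C\varrho\||z^1|_\infty\|_3^{r-1}$. Iterate. ∎

We turn to the theorem. Put $\Upsilon:=\sigma^2/m+G\nu^2/m^2$, so that $\Upsilon\ge s^2/m$. Assumptions 4 and 5 give
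$$
\|S_t\|_2\le\|S_t\|_3\le Cm^{1/6-\epsilon/3}s,\qquad m^{-3/2}\le Km^{-\epsilon}s/\sqrt m. \tag{A.3}
$$

**Step 1: expansion.** Each half of a sub-panel defines a perturbation as in Lemma A.2. The largest of their sizes is $\eta\prec m^{-1/2}$. With probability tending to one, the three estimators in sub-panel $g$ equal $\beta(\frac12,\frac12)$, $\beta(1,0)$ and $\beta(0,1)$ in the notation of Lemma A.3. Expanding each to second order gives
$$
\tilde\beta_g-\beta=T_g+O(\eta^3),\qquad T_g:=\tfrac12M_1(\bar Z^1)+\tfrac12M_1(\bar Z^2)+\tfrac12M_2(\bar Z^1,\bar Z^2).
$$

**Step 2: coupling.** Redefine $\bar Z^1$ and $\bar Z^2$ by omitting the last $q_0$ periods of each half, and let $\ell\sim m/(2G)$ be the remaining length.

This changes $\bar Z^b$ by an amount $\prec1/m$ in $|\cdot|_\infty$, so it changes the term $M_2$ by $\prec m^{-3/2}$. It changes each term $M_1$ by at most $2q_0\|S_t\|_2/\ell$ in $L^2$. By (A.3) and $G=m^{o(1)}$,
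$$
\max_g|\tilde\beta_g-\beta-T_g|=o_P(\sqrt\Upsilon). \tag{A.4}
$$
The $2G$ shortened halves coincide with independent copies with probability tending to one. We may therefore treat the $T_g$ as i.i.d. and centered.

**Step 3: variance.** By Lemma A.1(a) and (A.3), $\ell\,\mathbb EM_1(\bar Z^1)^2=\sigma^2+o(s^2)$.

In $\ell^2\,\mathbb EM_2(\bar Z^1,\bar Z^2)^2$, replace $\sqrt\ell\,\bar Z^1$ by $N$ and then $\sqrt\ell\,\bar Z^2$ by $N'$. Each time, condition on the other argument and use (A.2) and Lemma A.1(a). Each replacement costs $\prec1/m$, so the expression equals $\nu^2+O(m^{\delta-1})$ for every $\delta>0$.

The three terms of $T_g$ are uncorrelated. Using (A.3) again,
$$
\mathbb ET_g^2=(1+o(1))\,G\Upsilon,\qquad\text{and in particular}\qquad s/\sqrt\ell\le C\|T_g\|_2 .
$$

**Step 4: third moment.** Lemma A.1(b) with $p=3$ and $\delta=\epsilon/6$, together with (A.3), gives $\|M_1(\bar Z^b)\|_3\le Cs/\sqrt\ell$.

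Now take any $Y_t$ in (4.1). Its moments of all orders are bounded. Lemma A.1(b) with large $p$, followed by part (a), gives for every $\delta>0$
$$
\|\Sigma_\ell\|_3\le\|\Sigma_\ell\|_p\le C(\omega\sqrt\ell+m^\delta)\le C(\|\Sigma_\ell\|_2+m^\delta).
$$
So Lemma A.4 applies with $\kappa=C$ and $\varrho=Cm^\delta/\ell$. Since $|\bar Z^b|_\infty\prec m^{-1/2}$,
$$
\|M_2(\bar Z^1,\bar Z^2)\|_3\le C\|M_2(\bar Z^1,\bar Z^2)\|_2+Cm^{-3/2+2\delta}.
$$
For $\delta<\epsilon/2$, the last term is $o(s/\sqrt m)$ by (A.3). Hence $\|T_g\|_3\le C\|T_g\|_2$.

**Step 5: conclusion.** Lyapunov's theorem gives $G^{-1}\sum_gT_g/\sqrt\Upsilon\to N(0,1)$ in law. Uniform integrability gives $G^{-1}\sum_gT_g^2/\mathbb ET_g^2\to1$ in probability. With (A.4), this proves the two limits.

If $G\nu^2=o(m\sigma^2)$, then $s\sim\sigma$, and by Step 3 the average of the terms $M_2$ is $o_P(\sigma/\sqrt m)$. The terms $M_1$ average $S_t$ over all but $m^{o(1)}$ periods. By (A.3), that average differs from $\bar S$ by $o_P(\sigma/\sqrt m)$. ∎

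### Proof of Theorem 3

We also write $P$ for the law of one cross-section, and $\langle\cdot,\cdot\rangle$ for the inner product in $L^2(P)$. Let $Q$ be the operator with kernel $Q(w,w'):=M_2(Z(w),Z(w'))$. It is self-adjoint, has rank $O(n)$, and has Hilbert–Schmidt norm $\nu\le C$.

Fix $\delta\in(0,\epsilon)$. It suffices to find a mixture of distributions in the class with two properties. Its $m$-period law must approach that of $P$ in total variation. Each of its members must have a parameter at distance at least $\rho:=m^{-4\delta}s/\sqrt m$ from $\beta$. Under $P$, the interval then contains $\beta$ with probability at least $1-\tau-o(1)$, and it contains a point at distance at least $\rho$ from $\beta$ with probability at least $1-\tau-o(1)$.

**Admissible alternatives.** For a centered function $h$, let $dP_h:=(1+h)\,dP$. Let $\eta$ be the size of the perturbation $\mathbb E[\psi h]$. Suppose that
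$$
|h|\le\tfrac12,\qquad\eta\le m^{-1/2},\qquad\|Qh\|_2=o(\nu/\sqrt m). \tag{A.5}
$$
By Lemma A.3, the parameter under $P_h$ satisfies
$$
\beta_h-\beta=\langle S,h\rangle+\tfrac12\langle h,Qh\rangle+O(\eta^3). \tag{A.6}
$$

We claim that $P_h$ belongs to the class. Assumptions 1 and 3 are clear. The system $\Psi$ and its Jacobian change by $O(\eta)$. So Assumption 2 persists with a larger constant, by the contraction argument near the new zero and by the original inequality away from it.

Next apply Lemma A.3(a) to the three perturbations $\mathbb E[\psi h]$, $\psi(w)-\mathbb E\psi$ and $\psi(w')-\mathbb E\psi$, at $x=(1,0,0)$. Under $P_h$, the influence function is the centered version of $S+Qh+O(\eta^2)$, and the second-order kernel is $Q+O(\eta)$.

Both $\|Qh\|_2$ and $1/m$ are $o(s)$, and $1+h\ge\frac12$. Hence $s_h\ge s/4$ for large $m$, which gives Assumption 5. Since $|Qh|\le C\eta$,
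$$
\|Qh\|_3^3\le C\eta\|Qh\|_2^2\le Cm^{-1/2}s^2\le Cm^{1/2-\epsilon}s^3 .
$$
This gives Assumption 4, and the claim follows.

Below we define a centered function $h^\circ$ and let $h$ be the centered version of $h^\circ1\{|h^\circ|\le\frac14\}$. Passing to subsequences, we may assume that one of two cases holds for all $m$.

**Case 1: $\nu/\sqrt m\le m^\delta\sigma$.** Here $s\le2m^\delta\sigma$. Take $h^\circ:=aS/\sigma$ with $a:=m^{-1/2-2\delta}$. By Assumption 4,
$$
\|h-h^\circ\|_2^2\le4\,\mathbb E|h^\circ|^3\le Ca^2m^{\delta-\epsilon}=o(a^2).
$$
Thus $\eta\le Ca$ and $\|Qh\|_2\le Ca\nu$, so (A.5) holds. Both $\nu a^2$ and $a^3$ are $o(a\sigma)$. By (A.6), $\beta_h-\beta\sim a\sigma$, which exceeds $\rho$ for large $m$. The $\chi^2$ divergence between the $m$-period laws is $(1+\|h\|_2^2)^m-1\to0$.

**Case 2: $\nu/\sqrt m>m^\delta\sigma$.** Here $s\le2\nu/\sqrt m$, and so $\nu\ge m^{-1/2+\epsilon}/C$. We use a mixture over random signs, as in Ingster (1987). The difficulty is to keep the densities bounded.

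Eigenvalues of $Q$ below $m^{-K-1}$ in modulus contribute $o(\nu^2)$ to $\nu^2$. Group the others by sign and by dyadic magnitude. This yields a $\kappa>0$ and a space $E$ of dimension $r$, spanned by eigenfunctions whose eigenvalues have one sign and modulus in $[\kappa,2\kappa]$, such that
$$
\nu^2/(C\log m)\le r\kappa^2\le\nu^2 .
$$

Let $\mathcal Tf:=\mathbb E[Zf]$, and give its range the Euclidean norm $|z|_2^2:=n^{-1}\sum_i|z_i|^2$. The squared Hilbert–Schmidt norm of $\mathcal T$ is $\mathbb E|Z|_2^2\le C$. Discard the $\lfloor r/2\rfloor$ largest singular values of $\mathcal T$ on $E$. What remains is a subspace of dimension $\lceil r/2\rceil$ on which $|\mathcal Tf|_2^2\le C\|f\|_2^2/r$.

Let $u_j$ be an orthonormal basis of this subspace, and put $f_j:=Qu_j/\kappa\in E$. The Gram matrix $\Gamma$ of the $f_j$ has its eigenvalues in $[1,4]$. By Lemma A.3(b), $|Qf(w)|\le C|\mathcal Tf|_2$. Therefore, for every $w$,
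$$
\sum_jf_j(w)^2\le\frac C{r\kappa^2}\le\frac{C\log m}{\nu^2}.
$$

Take independent random signs $\zeta_j$ and set
$$
h^\circ:=a\sum_j\zeta_jf_j,\qquad a^2:=m^{-1-\delta}r^{-1/2}.
$$
For each $w$, $h^\circ(w)$ is sub-Gaussian with variance proxy at most $m^{-\epsilon}$ for large $m$. For each $f$, $\langle f,h^\circ\rangle$ is sub-Gaussian with variance proxy at most $4a^2\|f\|_2^2$. These two facts and the grid argument of Lemma A.2 show that, on a set $\mathcal G$ of sign vectors whose probability tends to one,
$$
\|h-h^\circ\|_2\le m^{-3},\qquad\eta\le m^{-1/2},\qquad|\langle S,h^\circ\rangle|\le m^{\delta/4}a\sigma .
$$
Also $\|Qh^\circ\|_2\le4\kappa a\sqrt r\le4a\nu$. So (A.5) holds on $\mathcal G$.

Because the eigenvalues on $E$ have one sign,
$$
|\langle h^\circ,Qh^\circ\rangle|\ge\kappa a^2r/2\ge\frac{\nu\,m^{-1-\delta}}{C\sqrt{\log m}} .
$$
This dominates the linear term in (A.6), which is $O(\nu m^{-1-5\delta/4})$. It also dominates the remainder, which is $O(m^{-3/2})$. Hence $|\beta_h-\beta|\ge\rho$ for large $m$.

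Finally, draw the signs uniformly from $\mathcal G$. One plus the $\chi^2$ divergence of the mixture equals $\mathbb E(1+\langle h,h'\rangle)^m$, where $h'$ is an independent copy of $h$. With $\zeta$ and $\zeta'$ unrestricted independent sign vectors, this is at most
$$
(1+o(1))\,\mathbb E\exp(ma^2\zeta^\top\Gamma\zeta')\le(1+o(1))\exp(8m^2a^4r)\to1 .
$$
As $\delta$ can be arbitrarily small, the theorem follows. ∎

### Proof of Theorem 4

Let $\pi:=m^{-1-\epsilon}$ and $\mu:=m^{-1/2-\epsilon}$. Under $P_0'$, let $\chi_t=0$ and let $\phi_t$ be a fair sign. Under $P_1'$, let $(\phi_t,\chi_t)=(0,1)$ with probability $\pi$. Otherwise let $\chi_t=0$ and let $\phi_t$ be a sign with mean $\mu$.

Assumptions 1–3 and $\sigma^2\ge1/(4n)$ follow as in the proof of Theorem 1.

Under $P_0'$, $C_t=0$ in (A.1). So $\sigma\asymp n^{-1/2}$ and $\|S_t\|_3=O(\sigma)$. The errors are independent across units, so (2.1) gives $\nu=O(n^{-1/2})$.

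Under $P_1'$, $\mu_\chi=\pi$ and $\mu_\phi=(1-\pi)\mu$. Conditioning on $\chi_t$ in (A.1) shows that $\operatorname{var}C_t\ge\pi^2/2$ for large $m$. Also $\|C_t\|_3\le C(\pi+\mu\pi^{1/3})$. Hence
$$
\mathbb E|S_t|^3/\sigma^3\le C(1+\mu^3/\pi^2)\le Cm^{1/2-\epsilon}.
$$
This proves (i) and (ii).

The slope is zero under $P_0'$, and at least $\pi\mu/3$ in absolute value under $P_1'$. The total variation distance between the two laws is at most $m\pi+((1+\mu^2)^m-1)^{1/2}$, which tends to zero. So under $P_0'$ the interval contains both slopes with probability at least $1-2\tau-o(1)$. This proves (iii). ∎

If we take $\mu=\pi$ instead, then $C_t=O(\pi)$ and all moments of $S_t/\sigma$ are bounded. The same argument gives the lower bound $\frac13m^{-2-2\epsilon}$, which rules out length $(nm)^{-1/2}$ once $n/m^{3+4\epsilon}\to\infty$.

### Proof of Theorem 5

The weights $c_j$ extract the multilinear part of a polynomial. Write $(k)_r:=k!/(k-r)!$.

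**Lemma A.5.** *For every polynomial $f$ on $\mathbb R^k$ of degree at most $k$,*
$$
\sum_jc_j\,f(j/k)=\Lambda f:=\sum_{A\subseteq\{1,\dots,k\}}\frac{\partial_Af(0)}{(k)_{|A|}} .
$$

*Proof.* We first check that $\Lambda$ vanishes on $(\sum_bx_b-1)x^j$ when $|j|<k$. If $x^j$ is square-free of degree $r$, the value is $(k-r)/(k)_{r+1}-1/(k)_r=0$. Otherwise no square-free monomial occurs. So $\Lambda f$ depends only on the restriction of $f$ to the hyperplane $\sum_bx_b=1$.

For $|j|=k$, let $L_j(x):=\prod_b\binom{kx_b}{j_b}$. Then $L_j(j'/k)=1\{j=j'\}$ whenever $|j'|=k$. There are $\binom{2k-1}{k}$ such polynomials, which is the dimension of the polynomials of degree at most $k$ on the hyperplane. Hence $f=\sum_jf(j/k)L_j$ there.

For $j_b\ge1$, the factor $\binom{kx_b}{j_b}$ vanishes at zero and has derivative $(-1)^{j_b-1}k/j_b$ there. Only the set $A=\{b:j_b>0\}$ contributes to $\Lambda L_j$, and it gives $c_j$. ∎

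Let $\ell$ be the retained block length and $\bar Z^b$ the block averages. Apply Lemma A.5 to the Taylor polynomial of order $k$ of $\beta(x)$. By Lemmas A.2 and A.3, with probability tending to one,
$$
\tilde\beta_g-\beta=T_g+O(\eta^{k+1}),\qquad T_g:=\sum_{A\ne\emptyset}\frac{M_{|A|}(\bar Z^b:b\in A)}{(k)_{|A|}} .
$$
Here $\eta^{k+1}\prec m^{-(k+1)/2}$, so the remainder is $o_P(\sigma/\sqrt m)$ uniformly in $g$. After coupling, the blocks are i.i.d., and the terms of $T_g$ are centered and uncorrelated.

For any $Y_t$ in (4.1), Assumption 6 and Lemma A.1 give
$$
|\mathbb E\Sigma_\ell^2-\ell\omega^2|=o\big(\ell(\omega+\sigma)^2\big),\qquad
\|\Sigma_\ell\|_3\le C\sqrt\ell\,(\omega+\sigma)\le C\big(\|\Sigma_\ell\|_2+\sigma\sqrt\ell\big).
$$
By (A.2), $S_t$ is a bounded multiple of such an average. So the linear part of $T_g$ has variance $(1+o(1))\sigma^2/(k\ell)$. Lemma A.4 with $\varrho=C\sigma/\sqrt\ell$ then gives $\|T_g\|_3\le C\|T_g\|_2$. As in Step 5 of the proof of Theorem 2, the $t$-statistic is asymptotically standard normal and $G\,\mathrm{se}^2/\mathbb ET_g^2\to1$ in probability.

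Finally, (A.2) and the last display give $\|M_r(\bar Z^1,\dots,\bar Z^r)\|_2\prec(\lambda+\sigma)m^{-r/2}$. If $\lambda\le m^{1/2-\epsilon}\sigma$, the terms with $r\ge2$ are negligible, and $\mathbb ET_g^2/G\sim\sigma^2/m$. ∎
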